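\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Rigid Origami Vertices: A Short Proof of the Bird's Foot Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Abel et al.\ that a single vertex with prescribed mountains and valleys folds rigidly if and only if it contains a bird's foot. For sufficiency we construct the folding motion directly, in one step for vertices of every degree. For necessity we count crossings with a random great circle. The count applies to every folded state without self-intersection, however far from flat.
\end{abstract}

\section{Introduction}

A sheet made of stiff plates and hinges, such as a deployable roof or a solar array, is useful only if it can leave its flat state. For general crease patterns it is NP-hard to decide whether this is possible \cite{Akitaya}. For a single vertex, Abel, Cantarella, Demaine, Eppstein, Hull, Ku, Lang, and Tachi \cite{Abel} found an answer that can be read off the flat pattern: the mountains and valleys must contain a configuration that they call a \emph{bird's foot}.

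Their proof of sufficiency folds the bird's feet of degrees 4 and 5, inserts the other creases one at a time by a perturbation lemma, and obtains a motion from the unfolding theorem of Streinu and Whiteley \cite{SW}, which rests on the solution of the carpenter's rule problem. Their proof of necessity appeals to the Gauss map when all creases have the same parity, and otherwise tracks the regions that two points of the paper can reach under a small folding. One can also study a nearly flat vertex through a quadratic equation, because its second-order motions extend to true motions \cite{KM,Reciprocal,CS}. To recover the theorem that way, one needs both this extension result and a description of the sign patterns that solve the equation.

The proof given here needs none of these results. It has no induction on the creases, and it treats all bird's feet alike. To fold a vertex, we cut it along the valleys, bend all the mountains by the same angle, and rejoin the pieces on a circle of latitude. To find a bird's foot in a folded vertex, we use the fact that a random great circle crosses the two halves of the paper's rim equally often on average. Beyond calculus and elementary spherical geometry, we use only basic facts about simple polygons in the plane.

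Several ingredients have a history. Closing up a polygon on the valleys after shortening one of its sides is the idea behind the base cases in \cite[Lemma 3]{Abel}, and our construction extends it to all degrees. Inscribing a polygon with given sides in a circle by varying the radius is classical; see \cite{KSS} for cyclic polygons on the sphere. The crossing count is Crofton's formula, which Panina and Streinu \cite{PS} and Schwartz \cite{Schwartz} have applied to other folding problems. We use it to show that a reflex chain of a polygon is shorter than the rest of the boundary, a fact familiar in the plane from the study of shortest paths \cite{LP}.

\section{The Model of a Rigid Vertex}

We use the model of \cite{Abel}. The \emph{paper} is the unit disk in the plane $z=0$, and a \emph{single-vertex crease pattern} $C$ is a finite set of at least three radii, the \emph{creases}. (The choice of a disk is harmless. The proof of necessity sees only a neighborhood of the vertex, and the foldings we construct extend radially to the whole plane.) A \emph{rigid folding} is a continuous injective map $f$ from the paper to $\mathbb{R}^3$ that moves each sector between consecutive creases rigidly. We normalize it to fix the origin.

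The rim of the paper is the equator of the unit sphere, which we traverse eastward. We identify each crease with its endpoint on the rim. A rigid folding takes the rim to a simple closed spherical polygon $\Gamma$ of length $2\pi$, whose edge lengths are the sector angles. Conversely, the cone over any simple closed spherical polygon with these edge lengths gives a rigid folding. The \emph{folding angle} of a crease is the angle through which $\Gamma$ turns there, seen from outside the sphere, with left turns counted as positive.

A \emph{mountain-valley (MV) assignment} $\mu:C\to\{M,V\}$ gives each crease a \emph{parity}. A rigid folding \emph{realizes} $\mu$ if $\Gamma$ turns strictly left at every valley and strictly right at every mountain. The pair $(C,\mu)$ \emph{folds rigidly} if there is a continuous family of rigid foldings $f_t$, $0\le t\le\varepsilon$, such that $f_0$ is the unfolded state and $f_t$ realizes $\mu$ for every $t>0$. Reflection in the plane $z=0$ exchanges mountains and valleys, so the two parities play symmetric roles.

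\section{When a Vertex Folds Rigidly}

A \emph{tripod} is a set of three creases that cut the paper into three angles, each less than $\pi$. A \emph{cross} is a set of four creases that form two diameters. A \emph{bird's foot} consists of a tripod or cross whose creases all have one parity, together with a crease of the other parity.

\subsection{The main theorem}

\begin{theorem}\label{main}
For a single-vertex crease pattern $C$ with MV assignment $\mu$, the following are equivalent.
\begin{enumerate}
\item[(a)] $(C,\mu)$ contains a bird's foot.
\item[(b)] $(C,\mu)$ folds rigidly.
\item[(c)] Some rigid folding realizes $\mu$.
\end{enumerate}
\end{theorem}

The equivalence of (a) and (b) is Theorem 1 of \cite{Abel}. Including (c) shows that it makes no difference whether $\mu$ is imposed throughout the motion or only at its end.

We first restate (a), using the planar case of Steinitz's theorem on positive spanning sets.

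\begin{lemma}\label{span}
A set of creases contains a tripod or a cross if and only if it meets every open semicircle of the rim, that is, if and only if it cuts the rim into arcs shorter than $\pi$.
\end{lemma}

\begin{proof}
Tripods and crosses meet every open semicircle. Conversely, take a minimal subset that does so, and let $g_1,\dots,g_k<\pi$ be the lengths of its arcs in cyclic order. Then $k\ge3$, and $k=3$ gives a tripod. By minimality $g_i+g_{i+1}\ge\pi$ for all $i$, and summing gives $4\pi\ge k\pi$. So the only other possibility is $k=4$ with $g_i+g_{i+1}=\pi$ for all $i$, which is a cross.
\end{proof}

Each direction of the theorem needs one more observation. The \emph{base} of an open spherical chain is the shortest arc from its first point to its last.

\begin{lemma}\label{bend}
Bend a directed great-circle arc of length less than $\pi$ by turning right through the angle $t$ at each of finitely many interior points (at least one). For all small $t>0$, the resulting chain departs heading to the left of its base and arrives heading to the right of its base.
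\end{lemma}

\begin{proof}
Hold the first edge on the equator, pointing east. As $t$ grows from $0$, a bend at distance $s$ from the last point gives that point an initial velocity of $\sin s>0$ due south. These velocities add, so for small $t>0$ the last point lies south of the equator. The base therefore departs south of east, while the chain departs due east. If we hold the last edge on the equator instead, then the first point moves south in the same way. Now the base arrives heading north of east, while the chain arrives heading due east.
\end{proof}

The next lemma goes back to Fenchel \cite{Fenchel} and is used for origami in \cite{SW}. Our proof is an averaged version of Horn's \cite{Horn}.

\begin{lemma}\label{hemi}
If a rigid folding $f$ realizes $\mu$, then its polygon $\Gamma$ lies in an open hemisphere.
\end{lemma}

\begin{proof}
Let $\gamma(s)=f(\cos s,\sin s,0)$ and $w=\int_0^{2\pi}\gamma(s)\,ds$. For $|u|\le\pi$, the points $\gamma(s)$ and $\gamma(s+u)$ are joined along $\Gamma$ by a path of length $|u|$, so $\gamma(s)\cdot\gamma(s+u)\ge\cos u$. The inequality is strict if the path has a corner in its interior. This happens for $u=\pi$ or $u=-\pi$, since $\Gamma$ has at least three corners. By continuity, for every $s$,
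\[
\gamma(s)\cdot w=\int_{-\pi}^{\pi}\gamma(s)\cdot\gamma(s+u)\,du>\int_{-\pi}^{\pi}\cos u\,du=0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (b) implies (c).

\medskip
\emph{(a) implies (b).} By symmetry, assume that the tripod or cross consists of valleys. Cut the rim at all the valleys of $C$, obtaining arcs of lengths $\beta_1,\dots,\beta_k<\pi$. Bend each arc by turning right through the angle $t$ at each of its mountains, and let $\ell_j(t)$ be the length of the base of the $j$th chain. Then $\ell_j(0)=\beta_j$. Since there is at least one mountain, $\sum_j\ell_j(t)<2\pi$ for small $t>0$.

We rejoin the chains with their ends on a circle of latitude. If this circle has Euclidean radius $r$, the longitudes spanned by the chains add up to
\[
\Phi(t,r)=\sum_{j=1}^k 2\arcsin\frac{\sin(\ell_j(t)/2)}{r}.
\]
Because $0<\beta_j<\pi$, the function $\Phi$ is smooth near $(0,1)$, with $\Phi(0,1)=2\pi$ and $\partial\Phi/\partial r<0$. The implicit function theorem gives a continuous $r(t)$ with $r(0)=1$ and $\Phi(t,r(t))=2\pi$. For small $t>0$ we have $\Phi(t,1)=\sum_j\ell_j(t)<2\pi$, and hence $r(t)<1$.

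Rotate the chains so that they follow one another eastward with their ends on the northern circle of radius $r(t)$, starting at the original longitude of the first valley. They close up into a polygon $\Gamma_t$ with the required edge lengths. The two ends of a chain determine its rotation, so $\Gamma_t$ depends continuously on $t$, and $\Gamma_0$ is the unfolded rim. For small $t$ the polygon is simple, because nonadjacent edges stay apart and adjacent edges do not double back. It turns right at every mountain by construction.

It remains to check the valleys. For small $t>0$ all edges and bases head nearly due east. Each base is the radial projection of a horizontal segment in the upper half of the ball, so it departs north of east and arrives heading south of east. The same is then true of each chain, either by Lemma~\ref{bend} or because the chain equals its base. At every valley, therefore, $\Gamma_t$ turns from south of east to north of east. This is a left turn.

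\medskip
\emph{(c) implies (a).} By Lemma~\ref{hemi}, $\Gamma$ bounds a region $P$ inside an open hemisphere. Central projection turns $P$ into a simple planar polygon, takes great circles to lines, and preserves convex and reflex corners. We may thus use two standard facts: a simple polygon has at least three convex corners, and a simple polygon with no reflex corner is convex. By symmetry, assume that $P$ lies to the left of $\Gamma$. Its convex corners are then the valleys, and its reflex corners are the mountains.

Let $G$ be a great circle with a uniformly random pole. It crosses an arc of length $\ell<\pi$ when its pole lies in one of two lunes of angle $\ell$, which has probability $\ell/\pi$. Adding over arcs gives Crofton's formula:
\begin{equation}\label{crofton}
\text{$G$ crosses a part of $\Gamma$ of length $L$ on average $L/\pi$ times.}
\end{equation}
Almost surely $G$ avoids any given finite set of points, including the corners. It then meets $P$ in disjoint \emph{chords}, whose ends are the crossings.

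\smallskip
\emph{There is a mountain.} By \eqref{crofton}, the average number of chords is $1$. With positive probability there are none, since $P$ lies in an open hemisphere. So some $G$ gives at least two chords. Hence $P$ is not convex and has a reflex corner.

\smallskip
\emph{Every open semicircle of the rim contains a valley.} Suppose that one does not. Let $A\subset\Gamma$ be its image, and let $B$ be the image of the opposite open semicircle. No chord has both ends on $A$, for such a chord would cut off a polygon with no convex corners except the two ends. Thus $G$ crosses $B$ at least as often as it crosses $A$. Of the three or more convex corners of $P$, none lies in $A$ and at most two are endpoints of $A$, so one lies in $B$. With positive probability $G$ cuts off that corner by a short chord with both ends on $B$, and then it crosses $B$ more often than $A$. By \eqref{crofton}, $B$ is longer than $A$. But both have length $\pi$.

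\smallskip
By Lemma~\ref{span} the valleys contain a tripod or a cross, and any mountain completes a bird's foot.
\end{proof}

The crease insertion lemma of \cite{Abel}, a step in the original proof, now follows from the theorem, because a new crease cannot destroy a bird's foot.

\begin{corollary}
If $(C,\mu)$ folds rigidly, then it still does after a crease of either parity is added at the vertex.
\end{corollary}

Injectivity cannot be dropped from (c). Six equally spaced valleys contain no bird's foot, yet they wrap the paper twice around a corner of a regular tetrahedron.

\subsection{Unassigned creases}

Lemma~\ref{span} also gives the version of the theorem in which the parities may be chosen freely \cite[Theorem 2]{Abel}.

\begin{theorem}
A single-vertex crease pattern $C$ folds rigidly under some MV assignment if and only if its sector angles are all less than $\pi$ and $C$ is neither a tripod nor a cross.
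\end{theorem}

\begin{proof}
By Theorem~\ref{main}, such an assignment exists exactly when $C$ has a tripod or cross as a proper subset. By Lemma~\ref{span}, $C$ has one as a subset exactly when its sector angles are all less than $\pi$. Since a cross contains no tripod, the subset is proper exactly when $C$ is not itself a tripod or a cross.
\end{proof}

\section{Conclusion}

Each part of a bird's foot has one job in this proof. The tripod or cross ensures that the creases of one parity cut the rim into pieces shorter than $\pi$, and the crease of the other parity supplies the slack that lets the ends of those pieces rise to a smaller circle. In any folded state these two parities reappear as the convex and the reflex corners of a polygon in a hemisphere. Both arguments take place on a sphere about one vertex, so they do not address the compatibility of folding angles between several vertices.

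\end{document}
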